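\documentclass[prd,twocolumn,nofootinbib,aps,amsmath,amssymb]{revtex4-2}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\newcommand{\eps}{\varepsilon_\chi}

\begin{document}

\title{Millicharged particles at the SNS: A limit from atomic ionization in the COHERENT CsI data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper, we derive a new limit on millicharged particles (mCPs) from data already recorded at the Spallation Neutron Source. An mCP from $\pi^0$ decay can deposit a few keV in the COHERENT CsI crystal through one atomic collision, in time with the beam. We bound the spectrum of these deposits from below, and we bound from above the spectrum of a dark matter signal that COHERENT has excluded. Comparing the two transfers the exclusion to mCPs without a model of the efficiency or the backgrounds. At 90\% CL, the charge is below $4.5\times10^{-5}e$, $5.1\times10^{-5}e$, and $8.6\times10^{-5}e$ for masses of 5, 10, and 30~MeV. To our knowledge, this is the strongest laboratory limit from about 2 to 50~MeV, and it improves on earlier limits by a factor of two or more between 5 and 30~MeV. It also goes beyond the projected three-year reach of LANSCE-mQ for masses below about 24~MeV at the near site, and throughout the $\pi^0$ range at the far site.
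\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

No established principle forbids a particle whose electric charge is a tiny fraction of $e$. Such millicharged particles (mCPs) appear when a massless dark photon mixes kinetically with hypercharge~\cite{Holdom}, and searching for them tests charge quantization. Supernovae and the early Universe constrain mCPs in the MeV range~\cite{Davidson,Chang}. The supernova bound fails once the charge is large enough to trap them, and the cosmological bounds depend on the thermal history~\cite{Gan}. Laboratory searches are therefore needed.

Between 1 and 100~MeV, the leading laboratory limits come from reactors below 2~MeV~\cite{TEXONO,Gao}, the SLAC mQ experiment~\cite{Prinz}, a reinterpretation of LSND~\cite{Magill}, and SENSEI above 30~MeV~\cite{SENSEI} (see~\cite{review} for a review). Future searches have been proposed with Skipper-CCDs~\cite{Oscura,Essig} and with missing momentum~\cite{LDMX,DarkSHINE}. Tsai \emph{et al.}~\cite{LANSCE} pointed out that a spallation target is a powerful mCP source. They proposed LANSCE-mQ, a two-layer scintillator detector at Los Alamos, and suggested exploring other neutron facilities.

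Our work builds on that proposal and on several other ideas. Recasting neutrino experiments for mCPs from meson decay is due to Ref.~\cite{Magill}. Single low-energy collisions were used by TEXONO~\cite{TEXONO} and SENSEI~\cite{SENSEI}. The use of coherent-scattering detectors as beam-dump experiments was developed in Refs.~\cite{deNiverville,Ge,Dutta}. COHERENT data have also been used to bound the electric charge of \emph{neutrinos}~\cite{Khan,DeRomeri}. We know of no earlier application of these data to mCPs pair-produced in the target.

In this paper, we show that the completed COHERENT CsI run~\cite{CEvNS,DM} excludes mCP parameter space that was thought to be open, including the low-mass region targeted by LANSCE-mQ. The main result is Eq.~\eqref{eq:limit}. The calculation is analytic, uses published inputs, and involves no new simulation or fit.

\section{Millicharged Particles}

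We consider a Dirac fermion $\chi$ with mass $m_\chi$ and charge $\eps e$. Far below the weak scale,
\begin{equation}
\mathcal L\supset\bar\chi\,(i\gamma^\mu\partial_\mu-m_\chi)\chi+\eps e\,A_\mu\,\bar\chi\gamma^\mu\chi .
\end{equation}
This describes a particle with a small hypercharge. It also describes the kinetic-mixing model at leading order in the dark gauge coupling.

We need only $\eps<10^{-3}$, since larger charges are already excluded for $m_\chi\le100$~MeV~\cite{Prinz}. A minimum-ionizing mCP then loses at most about 20~keV in $10^4$~g/cm$^2$ of shielding, so we neglect attenuation.

\section{The SNS facility and the CsI detector}
\label{sec:facility}

The Spallation Neutron Source (SNS) delivers proton pulses to a mercury target at 60~Hz. During the CsI run, the mean beam energy was 0.984~GeV and the pulse width was 378~ns (FWHM). The run collected $3.20\times10^{23}$ protons on target (POT). COHERENT uses a yield of 0.107 $\pi^0$ per POT ($\pm10\%$) and a subthreshold yield of 0.002 $\eta$ per $\pi^0$ ($\pm30\%$)~\cite{DM}. We adopt both, so that $N_{\pi^0}=3.42\times10^{22}$.

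{\bf Detector site:} The CsI[Na] crystal had mass $M=14.6$~kg. It stood $L=19.3$~m from the target, at $90^\circ$ to the beam.

{\bf Detector response:} The light yield was 13.35 photoelectrons (PE) per keV of electron-equivalent energy $\omega$. Events were required to contain at least nine pulses, and the efficiency was calibrated with Compton electrons~\cite{CEvNS}. In COHERENT's response model, a nuclear recoil of energy $E$ is equivalent to an electron deposit of energy~\cite{CEvNS,QF}
\begin{align}
\omega(E)={}&5.546\times10^{-2}E+4.307\times10^{-3}E^2\nonumber\\
&-1.1171\times10^{-4}E^3+8.404\times10^{-7}E^4,
\label{eq:quench}
\end{align}
with both energies in keV. Above $E=70$~keV, $\omega=0.098E$~\cite{DM}. One response function therefore serves for both kinds of event, as in other electron-recoil analyses of these data~\cite{DeRomeri}.

\section{mCP Production and Signal}

\subsection{Flux}

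For a meson $\mathfrak m=\pi^0,\eta$, the Kroll--Wada formula~\cite{KW} gives
\begin{align}
\frac{{\rm Br}(\mathfrak m\to\gamma\chi\bar\chi)}{{\rm Br}(\mathfrak m\to\gamma\gamma)}
&=\frac{2\alpha\eps^2}{3\pi}J(r),\qquad r=\frac{4m_\chi^2}{m_{\mathfrak m}^2},\\
J(r)=\int_r^1\frac{dz}{z}&(1-z)^3\Big(1+\frac{r}{2z}\Big)\sqrt{1-\frac rz}\,.
\end{align}
We omit the transition form factor, which would raise the rate.

Let $b=\sqrt{1-r}$ and $\Lambda=\ln[(1+b)/(1-b)]$. Replacing $(1-z)^3$ by $z^n$ gives the elementary integrals
\begin{align*}
K_0&=\Lambda-2b+\tfrac13b^3, \qquad K_1=b^3,\\
K_2&=\tfrac14(2+r)b-\tfrac38r^2\Lambda,\\
K_3&=\tfrac13b^3+\tfrac14r(2-r)b-\tfrac18r^3\Lambda .
\end{align*}
Then $J=K_0-3K_1+3K_2-K_3$ is
\begin{equation}
J=\Big(1-\frac{9r^2}{8}+\frac{r^3}{8}\Big)\Lambda-\frac{14-13r-r^2}{4}\,b .
\end{equation}
For electrons, this reproduces the $\pi^0$ Dalitz ratio of 1.19\%.

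We write the number of $\chi$ plus $\bar\chi$ per $\pi^0$ as $\eps^2Y$. With two-photon branching ratios of 0.988 and 0.394,
\begin{equation}
Y=3.06\times10^{-3}J(r_{\pi})+2.44\times10^{-6}J(r_\eta).
\end{equation}
The fluence at the crystal is
\begin{equation}
\Phi=\frac{f\,N_{\pi^0}\,\eps^2\,Y}{4\pi L^2},
\end{equation}
where $f$ is the flux at $90^\circ$ relative to isotropic emission.

Relativistic particles emitted isotropically in a frame moving with speed $u$ along the beam have $f=1-u^2$. The nucleon--nucleon frame at the full beam energy $T_p$ has $u^2=T_p/(T_p+2m_p)$, which gives $f=0.66$. Proton energy loss and pion rescattering slow the effective source, and emission from a thick heavy target is close to isotropic~\cite{LANSCE}. We take $f=0.8$ as an input. The range $0.66\le f\le1$ changes the charge limit by about $\pm5\%$. With this choice,
\begin{equation}
\Phi M=8.54\times10^{18}\,\eps^2\,Y\ \,{\rm g/cm^2}.
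\label{eq:PhiM}
\end{equation}

\subsection{Collision spectrum}

The $M$ shells of iodine and cesium open at 0.6--0.7~keV, just at the detector threshold, so atomic binding matters. We use the photoabsorption ionization (PAI) model~\cite{PAI}. Let $\mu(\omega)$ be the photoabsorption cross section per unit mass, and let $C(\omega)=\int_0^\omega\mu\,d\omega'$. Well above the plasma energy of 39~eV, the cross section per unit mass for a particle of speed $\beta$ is
\begin{equation}
\frac{d\Sigma}{d\omega}=\frac{\alpha\eps^2}{\pi\beta^2}
\left\{\frac{\mu}{\omega}\Big[\ln\frac{2m_e\beta^2\gamma^2}{\omega}-\beta^2\Big]+\frac{C}{\omega^2}\right\}.
\label{eq:PAI}
\end{equation}
The two terms describe distant and close collisions. The density effect caps the logarithmic rise at large $\gamma$ and has a negligible effect on the minimum, which is all we use.

To remove the dependence on the mCP energy spectrum, we minimize over $\beta$. Define
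\begin{equation}
x=\beta^2\gamma^2,\qquad \ell=\ln\frac{2m_e}{\omega}+\frac{C}{\omega\mu}.
\end{equation}
Equation~\eqref{eq:PAI} becomes $(\alpha\eps^2\mu/\pi\omega)\,g(x)$, where
\begin{align}
g(x)&=(1+1/x)(\ell+\ln x)-1,\nonumber\\
x^2g'(x)&=x+1-\ell-\ln x .
\end{align}
In our energy range $\ell>8$, and we consider $\beta\ge0.2$, so $x>0.04$. The function $x^2g'$ is convex. It is negative at $x=0.04$ and at $x=\ell$, so it has a single zero $x_0$ in this range, with $x_0>\ell$. The minimum of $g$ is therefore
\begin{equation}
g(x_0)=\ell+\ln x_0+1/x_0>\ell+\ln\ell .
\end{equation}
For every such speed,
\begin{equation}
\frac{d\Sigma}{d\omega}\ge\eps^2S(\omega),\qquad
S(\omega)=\frac{\alpha}{\pi}\frac{\mu}{\omega}\,(\ell+\ln\ell).
\label{eq:S}
\end{equation}
The function $S$ increases with both $\mu$ and $C$, so lower bounds on them suffice.

{\bf Atomic data:} At $\omega=1$, 1.5, 2, 3, 4, and 4.55~keV, we use $\mu=9220$, 4120, 2105, 781, 378, and 270~cm$^2$/g~\cite{XCOM}, with power-law interpolation. The $L$ edges begin just above this range.

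By the Thomas--Reiche--Kuhn sum rule, each of the 108 electrons of CsI contributes 254.4~keV\,cm$^2$/g to $C(\infty)$. The integral of $\mu$ above 1~keV is about $1.05\times10^4$~keV\,cm$^2$/g. Subtracting it and rounding down, we take $C(1~{\rm keV})=1.65\times10^4$~keV\,cm$^2$/g.

Between 0.2 and 1~keV, we use only the floors $\mu\ge3000$~cm$^2$/g and $C\ge9000$~keV\,cm$^2$/g~\cite{Henke}. The first ignores the $M$-shell peak. The second is slightly less than the contribution of the 36 electrons in the $4d$, $5s$, and $5p$ shells.

\subsection{Arrival time}

An mCP arrives later than light by $\Delta=64\,(1/\beta-1)$~ns. For a Gaussian pulse of width $\sigma_t=160$~ns, its overlap with a prompt signal is reduced by $\exp(-\Delta^2/4\sigma_t^2)$. At $\beta=0.8$, 0.5, and 0.2, this factor is 0.997, 0.96, and 0.52. At the same speeds, the collision rate exceeds Eq.~\eqref{eq:S} by factors of at least 1.2, 2.6, and 11.

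Treating every mCP as prompt and minimum ionizing thus underestimates the signal. We neglect the small population with $\beta<0.2$, whose phase space scales as $\beta^3$. The prompt spectrum then obeys
\begin{equation}
\frac{dN_\chi}{d\omega}\ge\Phi M\eps^2\,S(\omega).
\label{eq:lower}
\end{equation}

\section{Background and Excluded Signal}

In this section, we state the COHERENT dark matter result and show when it also excludes a signal of a different shape. We then check that condition for mCPs.

\subsection{The published fit}

COHERENT performed a binned likelihood fit in energy and time to 5142 events with fewer than 250~PE~\cite{DM}. The fitted backgrounds were $4857\pm62$ steady-state events, $320\pm32$ coherent neutrino scatters, $25.8\pm6.7$ beam-related neutrons, and $7.4\pm2.7$ neutrino-induced neutrons.

We use their results for 25~MeV dark matter with a mediator of mass $m_V=75$~MeV:
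\begin{itemize}
\item The signal is treated as traveling at the speed of light, and the best fit contains no signal.
\item The Feldman--Cousins~\cite{FC} limit is 15.8 selected events at 90\% CL.
\item The selection keeps 26\% of the recoils, and the mean recoil energy is 9~keV.
\end{itemize}
The excluded signal therefore has
\begin{equation}
N_0=15.8/0.26=60.8
\end{equation}
recoils before selection. We write its spectrum as $N_0T(\omega)$, with $\int T\,d\omega=1$.

\subsection{Transfer of the limit}

Suppose that a prompt signal has $dN/d\omega\ge N_0T(\omega)$ at every detectable $\omega$. The response function is nonnegative and common to both signals. The expected counts $s_i$ then satisfy $s_i\ge t_i$ in every bin, where $t_i$ are the counts of the excluded signal. We show that this signal is also excluded, for fixed backgrounds $b_i$.

For Poisson counts $n_i$ with likelihood $\mathsf L$, define
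\begin{equation}
X=\sum_i n_i\ln(1+t_i/b_i).
\end{equation}
The Feldman--Cousins statistic satisfies
\begin{equation}
Q=-2\ln\frac{\mathsf L(t)}{\mathsf L({\rm best})}\ge-2\ln\frac{\mathsf L(t)}{\mathsf L(0)}=2\sum_it_i-2X .
\end{equation}
Equality holds for the observed data, because their best fit has no signal. Hence $X\le X_{\rm obs}$ implies $Q\ge Q_{\rm obs}$.

Counts with means $b_i+s_i$ are obtained from counts with means $b_i+t_i$ by adding independent Poisson variables. This can only increase $X$. It follows that
\begin{align}
P(X\le X_{\rm obs}\,|\,s)&\le P(X\le X_{\rm obs}\,|\,t)\nonumber\\
&\le P(Q\ge Q_{\rm obs}\,|\,t)=0.1 .
\label{eq:transfer}
\end{align}
The larger signal is excluded at 90\% CL or more.

It is enough to compare the spectra for $\omega\ge0.2$~keV. A smaller deposit gives fewer than 2.7~PE on average, and its Poisson probability of giving nine is below 0.2\%.

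\subsection{Upper envelope of the excluded spectrum}

The dark matter cross section depends on the recoil energy through the mediator propagator, the nuclear form factor $F$, and the kinematic endpoint~\cite{DM}. After averaging over the flux, the normalized recoil distribution is $h(E)k(E)$, where
\begin{equation}
h(E)=\frac{F^2(q)}{(1+q^2/m_V^2)^2},\qquad q^2=2m_NE .
\end{equation}
The factor $k(E)$ is the weighted flux of particles able to produce a recoil $E$. It is nonincreasing for any dark matter energy spectrum.

With $H(E)=\int_0^Eh\,dE'$, normalization gives
\begin{equation}
1\ge\int_0^Eh\,k\,dE'\ge k(E)H(E).
\end{equation}
Changing variables with Eq.~\eqref{eq:quench}, we obtain
\begin{equation}
T(\omega)\le\overline T(\omega)\equiv\frac{h(E)}{H(E)\,\omega'(E)} .
\label{eq:upper}
\end{equation}

We use $m_N=121$~GeV and the Helm form factor $F=[3j_1(qR)/qR]\,e^{-q^2a^2/2}$. The values $R=5.83$~fm and $a=0.9$~fm correspond to the mean charge radius of Cs and I, 4.78~fm. As a check, a constant $k$ gives a mean recoil energy of 9.5~keV. This lies slightly above the published 9~keV, as it should.

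\begin{table*}[t]
\caption{The upper envelope $\overline T$ of the excluded spectrum, Eq.~\eqref{eq:upper}, and the lower bound $S$ on the mCP cross section, Eq.~\eqref{eq:S}. The first four rows use the floors on $\mu$ and $C$.}
\label{tab:spectra}
\begin{ruledtabular}
\begin{tabular}{cccccccccc}
$E$ & $\omega$ & $\omega'$ & $h$ & $H$ & $\overline T$ & $\mu$ & $C$ & $S$ & $S/\overline T$\\
(keV) & (keV) & & & (keV) & (keV$^{-1}$) & (cm$^2$/g) & ($10^3$\,keV\,cm$^2$/g) & (cm$^2$/g/keV) & (cm$^2$/g)\\
\hline
3   & 0.202 & 0.0784 & 0.680   & 2.48 & 3.49   & 3000 & 9.0  & 914  & 262\\
5   & 0.372 & 0.0906 & 0.533   & 3.69 & 1.59   & 3000 & 9.0  & 352  & 221\\
7.5 & 0.614 & 0.1026 & 0.398   & 4.85 & 0.800  & 3000 & 9.0  & 168  & 210\\
10  & 0.882 & 0.1114 & 0.301   & 5.71 & 0.472  & 3000 & 9.0  & 101  & 214\\
15  & 1.467 & 0.1206 & 0.176   & 6.87 & 0.212  & 4310 & 19.4 & 81.1 & 382\\
20  & 2.073 & 0.1206 & 0.106   & 7.56 & 0.116  & 1930 & 21.2 & 30.2 & 260\\
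25  & 2.661 & 0.1139 & 0.0647  & 7.98 & 0.0712 & 1047 & 22.0 & 15.1 & 212\\
30  & 3.205 & 0.1030 & 0.0400  & 8.24 & 0.0472 & 661  & 22.5 & 9.19 & 195\\
35  & 3.689 & 0.0905 & 0.0248  & 8.40 & 0.0327 & 464  & 22.8 & 6.39 & 195\\
40  & 4.112 & 0.0790 & 0.0154  & 8.49 & 0.0230 & 352  & 22.9 & 4.86 & 211\\
45  & 4.484 & 0.0708 & 0.00953 & 8.56 & 0.0157 & 282  & 23.1 & 3.92 & 249\\
\end{tabular}
\end{ruledtabular}
\end{table*}

\subsection{Comparison of the spectra}

Table~\ref{tab:spectra} lists the two bounds. Their ratio is continuous apart from an upward step at 1~keV, where the floors end. It has a shallow minimum of about 193~cm$^2$/g near $\omega=3.4$~keV.

Higher energies do not lower this minimum. In the units of the table, $S>3.3$ and $\overline T<0.016$ for $45\le E\le50$~keV. For $E>50$~keV, close collisions alone give $S>53/\omega^2$, while $\overline T<0.24/\omega^2$. Throughout the analysis range, therefore,
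\begin{equation}
S(\omega)\ge\kappa\,T(\omega),\qquad\kappa=190~{\rm cm^2/g}.
\label{eq:kappa}
\end{equation}
By Eqs.~\eqref{eq:lower}, \eqref{eq:transfer}, and \eqref{eq:kappa}, an mCP is excluded if
\begin{equation}
\Phi M\eps^2\kappa\ge N_0 .
\label{eq:criterion}
\end{equation}

{\bf Counting check:} The integral of $S$ from 1 to 4.5~keV is about 120~cm$^2$/g. At equality in Eq.~\eqref{eq:criterion}, the crystal would have had at least 38 prompt collisions in this range, which corresponds to 13--60~PE. The background below 60~PE in the $0.5~\mu$s prompt window is roughly 120 steady-state, 85 neutrino, and 20 neutron events~\cite{CEvNS,DM}. Its statistical fluctuation is 15 events. A simple counting experiment would thus have a sensitivity close to our limit.

\subsection{Summary of assumptions}
\label{sec:syst}

Equation~\eqref{eq:transfer} is exact for fixed nuisance parameters. The published 15.8 events already includes their profiling, and we assume that profiling does not reverse the ordering of the two signals. The counting check supports this, since the fitted background uncertainties in the prompt window are smaller than the statistical fluctuation.

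The other inputs enter the charge limit through a fourth root.
\begin{itemize}
\item {\bf Flux:} Taking $f=0.66$ weakens the limit by 5\%. A 10\% lower $\pi^0$ yield weakens it by 3\%.

\item {\bf Atomic model:} One can discard the PAI model and all photoabsorption data, and keep only Rutherford scattering on the $Z(\omega)$ electrons bound by less than $\omega$. Then $S=0.591\,Z/\omega^2$ in the units of Table~\ref{tab:spectra}. The smallest ratios occur at 0.61~keV ($Z=52$) and near 2.5~keV ($Z=88$). They give $\kappa=100$~cm$^2$/g, which weakens the limit by 17\%.

\item {\bf Light yield:} The response to keV electrons need not be exactly linear. If they give a fraction $\rho<1$ of the calibrated light, the visible Rutherford spectrum is at least $\rho$ times its nominal value. Even $\rho=0.5$ weakens the limit by only a further 19\%.
\end{itemize}
Making all of these changes together weakens the limit by a factor of 1.5.

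\section{Exclusion Limits}

Combining Eqs.~\eqref{eq:PhiM} and \eqref{eq:criterion} gives, at 90\% CL,
\begin{equation}
\boxed{\ \eps<1.39\times10^{-5}\,\Big(\frac{0.8}{f}\Big)^{1/4}\,Y(m_\chi)^{-1/4}\ }
\label{eq:limit}
\end{equation}
Table~\ref{tab:limits} gives the values. The less certain $\eta$ contribution is below 3\% of the flux for $m_\chi\le40$~MeV.

\begin{table}[t]
\caption{Limits and projections on $\eps$, in units of $10^{-5}$. SLAC values are at 95\% CL~\cite{Prinz}, and those in parentheses are power-law interpolations. The LANSCE-mQ columns are our evaluation of Eq.~\eqref{eq:lansce}.}
\label{tab:limits}
\begin{ruledtabular}
\begin{tabular}{cccccc}
$m_\chi$ & $Y$ & This & SLAC & \multicolumn{2}{c}{LANSCE-mQ}\\
(MeV) & & work & mQ & ER1 & ER2\\
\hline
1   & $1.93\times10^{-2}$ & 3.7 & 4.1   & 4.7 & 8.4\\
3   & $1.26\times10^{-2}$ & 4.2 & (7.4) & 5.0 & 9.0\\
5   & $9.55\times10^{-3}$ & 4.5 & (9.7) & 5.2 & 9.4\\
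10  & $5.52\times10^{-3}$ & 5.1 & 14    & 5.7 & 10\\
20  & $2.07\times10^{-3}$ & 6.5 & (21)  & 6.8 & 12\\
30  & $6.94\times10^{-4}$ & 8.6 & (28)  & 8.1 & 15\\
40  & $1.76\times10^{-4}$ & 12  & (33)  & 10  & 18\\
50  & $2.64\times10^{-5}$ & 19  & (38)  & 14  & 25\\
60  & $3.26\times10^{-6}$ & 33  & (42)  & 20  & 36\\
100 & $1.01\times10^{-6}$ & 44  & 58    & 24  & 43\\
\end{tabular}
\end{ruledtabular}
\end{table}

\subsection{Existing limits}

Our limit is stronger than that of SLAC mQ by a factor of 2.7 at 10~MeV and by about 3 at 20--30~MeV. The difference in confidence level accounts for only about 5\%. With all the adverse changes of Sec.~\ref{sec:syst}, the limit at 10~MeV would be $7.7\times10^{-5}$, still well below the SLAC value.

We locate the other limits through the crossing points that their authors report. The reactor limit leads only up to about 2~MeV~\cite{Gao}. The LSND limit crosses that of SLAC at 5~MeV~\cite{Magill}, where ours is stronger by a factor of 2.2. The LSND rate is proportional to the same $\pi^0$ branching ratio, times a hard-recoil cross section that falls with $m_\chi$. Our advantage over LSND therefore persists at higher masses.

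SENSEI takes over from the older limits at 30~MeV~\cite{SENSEI}. Its limit there is thus about $1.9\times10^{-4}$ or weaker, and it weakens as the mass grows. We conclude that Eq.~\eqref{eq:limit} leads from about 2 to 50~MeV.

\subsection{LANSCE-mQ}

For small charges, the signal formula of Ref.~\cite{LANSCE} is
\begin{equation}
s=N_{\pi^0}\,\eps^2Y\,\frac{fA}{4\pi d^2}\,\big(\eps^2N_{\rm PE}\big)^2 .
\label{eq:lansce}
\end{equation}
Its inputs are $N_{\pi^0}=0.115\times5.9\times10^{22}$, $A=0.25$~m$^2$, and $N_{\rm PE}=2.5\times10^5$. The distance is $d=6$~m at the near site ER1 and 35~m at the far site ER2.

With 500 background events, we require $s=1.645\sqrt{500}=37$. This is both the one-sided 95\% criterion and the median Feldman--Cousins 90\% limit. We use the same $f$ and $Y$ as at the SNS. This favors LANSCE-mQ at high mass, because 800~MeV is further below the $\eta$ threshold. The reach is $2.41\times10^{-5}\,Y^{-1/6}$ at ER1 and $4.34\times10^{-5}\,Y^{-1/6}$ at ER2.

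Our limit is stronger than the ER1 projection for $Y>1.4\times10^{-3}$, or $m_\chi\lesssim24$~MeV. It is stronger than the ER2 projection for all $m_\chi<m_{\pi^0}/2$. A 14.6~kg crystal can compete with about 770~kg of plastic because one collision gives it a complete signal. Its rate scales as $\eps^4$, while a coincidence rate scales as $\eps^6$.

{\bf Correlated photoelectrons:} Equation~\eqref{eq:lansce} treats photoelectrons as independent. A hard collision, however, makes many photoelectrons in one bar and counts only once. A minimum-ionizing unit charge loses about 300~MeV per bar, or $w=1.2$~keV per photoelectron. In terms of its collision spectrum $dn/d\omega$, the hit probability of an mCP is
\begin{equation}
P_1\simeq\eps^2\int d\omega\,\frac{dn}{d\omega}\,\big(1-e^{-\omega/w}\big).
\end{equation}
Replacing the bracket by $\omega/w$ gives $\eps^2N_{\rm PE}$.

The difference comes from $\omega\gtrsim w$, where $dn/d\omega\simeq(\xi/\omega^2)(1-\beta^2\omega/\omega_{\max})$. At minimum ionization, $\beta^2\simeq0.92$, $\xi\simeq13.8$~MeV, and $\omega_{\max}\simeq12$~MeV. For large $y_0$,
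\begin{equation}
\int_0^{y_0}\frac{y-1+e^{-y}}{y^2}\,dy\simeq\ln y_0-1+\gamma_E ,
\end{equation}
where $\gamma_E$ is Euler's constant. We find
\begin{align}
\frac{P_1}{\eps^2N_{\rm PE}}&\simeq1-\frac{\xi}{wN_{\rm PE}}\Big(\ln\frac{\omega_{\max}}{w}-1+\gamma_E-\beta^2\Big)\nonumber\\
&\simeq0.64 .
\end{align}
This weakens the projection by 16\% and moves the ER1 crossing to about 38~MeV. We have not applied this correction in Table~\ref{tab:limits}.

\section{Discussions}

We have shown that existing spallation-source data exclude mCPs down to $\eps\simeq5\times10^{-5}$ at 10~MeV. The result is a reinterpretation of a published fit, under the assumptions of Sec.~\ref{sec:syst}. It does not reach the ER1 projection at higher masses, and we do not claim a leading limit above 50~MeV. Some proposed experiments~\cite{Oscura,Essig,LDMX} also forecast sensitivity to smaller charges, but those searches have yet to be carried out. For LANSCE-mQ, our result favors the near site and masses above a few tens of MeV.

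{\bf Further searches:} Our limit is set by the energy at which the mCP spectrum is least favorable, and it takes no credit for the $M$-shell peak. A direct fit of Eq.~\eqref{eq:PAI} to the CsI events should be more sensitive. The COHERENT germanium data~\cite{GeMini}, whose range includes the Ge $L$ shell, offer an independent test. Production by nucleon bremsstrahlung and electromagnetic showers~\cite{Essig}, which we have omitted, would add to the flux. These extensions need event-level fits or transport simulations and are left for future work.

\end{document}
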